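\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\CFD}{\widehat{CFD}}
\newcommand{\tHF}{\underline{HF}^+}
\newcommand{\tHFa}{\underline{\widehat{HF}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title{Heegaard Floer homology, compressing disks\\ and cosmetic crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the bordered Floer homology of a $3$--manifold with
connected boundary determines which curves on the boundary bound
disks. This includes separating disks, which Alishahi and Lipshitz
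expected the theory not to detect. The same method bounds the order of
a cosmetic crossing change by the reduced Floer homology of the
branched double cover. This proves the cosmetic crossing conjecture
for a class of knots whose covers are not L-spaces.
\end{abstract}

\section{Introduction}

Bordered Floer homology, due to Lipshitz, Ozsv\'ath and Thurston
\cite{LOT}, extends Heegaard Floer homology to manifolds with boundary.
Let $M$ be a compact, connected, oriented $3$--manifold whose boundary
is identified with a standard closed connected surface $F$. The theory
assigns to $M$ a type $D$ structure $\CFD(M)$. Alishahi and Lipshitz
\cite{AL} proved that $\CFD(M)$ detects whether $F$ has a compressing
disk with homologically essential boundary. They later proved that it
detects handlebodies, up to L-space homology sphere summands \cite{AL2}.

Separating disks are left out of the theorem in \cite{AL}. The reason
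given in the introduction of that paper is that Heegaard Floer homology
does not appear to detect connected sums, so that bordered Floer
homology seemed unlikely to detect boundary connected sums. We show
that it does detect them, and that it determines every compressing
curve.

\begin{thm}\label{Thm:Disk}
Let $M,M'$ be bordered $3$--manifolds with the same connected boundary
$F$. Suppose that $\CFD(M)$ and $\CFD(M')$ are homotopy equivalent as
ungraded type $D$ structures. Then a simple closed curve in $F$ bounds
a disk in $M$ if and only if it bounds a disk in $M'$. Consequently
$$\ker\big(\pi_1(F)\to\pi_1(M)\big)=\ker\big(\pi_1(F)\to\pi_1(M')\big).$$
\end{thm}

In particular, $\CFD(M)$ determines whether $\partial M$ is
incompressible, and whether $M$ is a boundary connected sum along a
given curve.

\begin{rem}
No irreducibility is assumed. Closed summands can indeed be invisible,
since connected sum with the Poincar\'e sphere does not change the
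ungraded invariant. Our proof gives one vanishing test for each curve
(Proposition~\ref{Prop:Test}). The theorem in \cite{AL} uses a single
test for all non-separating curves, and we do not have such a test for
separating ones.
\end{rem}

Our second result concerns knots $K\subset S^3$. Let $D$ be a disk
meeting $K$ transversely in two points of opposite sign. Surgery on
$\partial D$ with slope $-1/r$, $r\ne0$, is a \emph{crossing change of
order $r$}. It is \emph{cosmetic} if the new knot is isotopic to $K$,
and \emph{nugatory} if $\partial D$ bounds a disk in $S^3-K$. The
cosmetic crossing conjecture \cite[Problem~1.58]{Kirby}, in its
generalized form, says that cosmetic changes are nugatory.

The conjecture was proved for fibred knots by Kalfagianni \cite{Kal},
and for band sums of split links, with the change made along the band,
by Wang \cite{Wang}. Lidman and Moore \cite{LM} proved it when the
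branched double cover $\Sigma(K)$ is an L-space satisfying a
square-free condition on homology. Ito \cite{Ito} weakened this
condition, and Lee \cite{Lee} recently removed it. We go beyond
L-spaces. For a rational homology sphere $Y$, define
$$\rho(Y)=\max_{\mathfrak s}\dim HF^{\rm even}_{\rm red}(Y,\mathfrak s)
+\max_{\mathfrak s}\dim HF^{\rm odd}_{\rm red}(Y,\mathfrak s),$$
with coefficients in $\mathbb F=\mathbb Z/2$.

\begin{thm}\label{Thm:Cosmetic}
If $K$ admits a cosmetic crossing change of order $r$ which is not
nugatory, then $2|r|\le\rho(\Sigma(K))$. In particular, the generalized
cosmetic crossing conjecture holds for $K$ if $\rho(\Sigma(K))\le1$.
\end{thm}

\begin{rem}
The case $\rho=0$ is Lee's theorem. For examples with $\rho=1$, take
$p/q$--surgery on the figure-eight knot, with $p$ odd and $0<q\le p$.
By the rational surgery formula \cite{OSzRat}, its reduced Floer
homology has $q$ generators of the same parity, lying in distinct
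Spin$^c$ structures. It is the branched double cover of a knot
\cite{Mon}. Theorem~\ref{Thm:Cosmetic} is only a partial result: we do
not settle the conjecture for all knots.
\end{rem}

Both proofs come from an idea in Ni's proof that Heegaard Floer
homology detects fibred $3$--manifolds \cite{NiFibred}. Ni modifies a
manifold until it contains $G\times S^1$, where $G$ is a once-punctured
torus. Once a surgery makes the circle fibre bound a disk, a
non-separating sphere appears, and Floer homology with Novikov
coefficients vanishes. We use this idea in two ways.

\noindent(I)\quad We insert $G\times S^1$ into the double of $M$ so
that its fibre is a given curve $c\subset F$. A disk bounded by $c$
then produces a non-separating sphere, even if $c$ is separating.
Conversely, a sphere which kills the twisted Floer homology forces $c$
to be null-homotopic.

\noindent(II)\quad We write $1/n$--surgery as surgery on $n$ parallel
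knots. Performing $0$--surgery on any two of them produces a
non-separating sphere. It follows that the $n$ exact triangles do not
cancel against each other.

Bounds on surgery coefficients in terms of $HF_{\rm red}$ were obtained
from the mapping cone formula by Gainullin \cite{Gai}, and the linear
growth behind (II) can also be seen in the immersed curves of
\cite{HRW}. We also need an argument with correction terms
(Lemma~\ref{Lem:Order}). Correction terms are used in \cite{Lee} as
well, and we claim no novelty for that step.

\section{Twisted Heegaard Floer homology}

This section lists the known results that we use. See
\cite[Section~2]{NiFibred} and \cite{AiP,OSzAnn2} for the constructions.

\subsection{The groups}

Let $\mathcal L=\mathbb F[T^{-1},T]]$ be the field of Laurent series.
An integral $1$--cycle $\omega$ in a closed oriented $3$--manifold $Y$
defines a homomorphism
$$\mathbb F[H_2(Y)]\to\mathcal L,\qquad h\mapsto T^{\omega\cdot h}.$$
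We write $\tHFa(Y,\omega)$ and $\tHF(Y,\omega)$ for the Floer
homologies with these coefficients. They split over Spin$^c$ structures
and carry the absolute $\mathbb Z/2$--grading.

If $b_1(Y)=0$, then $\tHF(Y,\omega)\cong HF^+(Y)\otimes\mathcal L$. If
$b_1(Y)=1$ and $\omega$ pairs nontrivially with $H_2(Y)$, the
coefficient map factors through the fraction field of
$\mathbb F[H_2(Y)]$. The dimension in each Spin$^c$ structure and each
parity is then the same for all such $\omega$.

\begin{thm}[Ni \cite{NiFibred,NiSphere}, Alishahi--Lipshitz
{\cite[Theorem~1.1]{AL}}]\label{Thm:Sphere}
The group $\tHFa(Y,\omega)$ is zero if and only if $Y$ contains an
embedded $2$--sphere $S$ with $\omega\cdot S\ne0$.
\end{thm}

The same holds for $\tHF$. Indeed, $\tHFa=0$ exactly when $U$ is an
isomorphism of $\tHF$, and every element of $\tHF$ is killed by a power
of $U$.

\subsection{The maps}

Let $L\subset Y$ be a framed knot disjoint from $\omega$. There is an
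exact triangle \cite{AiP}
\begin{equation}\label{Eq:Triangle}
\cdots\to\tHF(Y,\omega)\stackrel{a}{\to}\tHF(Y_0(L),\omega)
\stackrel{b}{\to}\tHF(Y_1(L),\omega)\stackrel{f}{\to}\tHF(Y,\omega)\to\cdots.
\end{equation}
Each map is induced by a $2$--handle cobordism $W$, twisted by
$\omega\times I$. The maps belonging to disjoint knots commute up to
powers of $T$. This is the usual associativity argument \cite{OSzFour},
since the exponents of $T$ add under juxtaposition of domains.

Suppose that $Y$ is a rational homology sphere, that $L$ is
null-homologous, and that $L$ has its Seifert framing. Then $a$
reverses the $\mathbb Z/2$--grading, while $b$ and $f$ preserve it
\cite[Section~10.4]{OSzAnn2}. Moreover
\begin{equation}\label{Eq:Sum}
f=\sum_{\mathfrak t\in\spinc(W)}T^{e(\mathfrak t)}F^+_{W,\mathfrak t},
\qquad
e(\mathfrak t+\mathrm{PD}[S])-e(\mathfrak t)=\pm(\omega\times I)\cdot S
\end{equation}
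for $S\in H_2(W)$, where $F^+_{W,\mathfrak t}$ is the untwisted map.

For a rational homology sphere $Y$, the \emph{tower} in
$HF^+(Y,\mathfrak s)$ is the image of $HF^\infty(Y,\mathfrak s)$. Its
lowest grading is the correction term $d(Y,\mathfrak s)$, and the
quotient by it is $HF_{\rm red}(Y,\mathfrak s)$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Section~9]{OSzAbGr}}]\label{Thm:d}
Let $W$ be a negative definite cobordism from $Y$ to $Y'$, where $Y,Y'$
are rational homology spheres and $b_1(W)=0$. For each
$\mathfrak t\in\spinc(W)$, the map $F^+_{W,\mathfrak t}$ has degree
$(c_1(\mathfrak t)^2+b_2(W))/4$ and sends tower onto tower. Hence
$$d(Y',\mathfrak t|_{Y'})-d(Y,\mathfrak t|_Y)\ge\frac{c_1(\mathfrak t)^2+b_2(W)}4.$$
\end{thm}

\subsection{Pairing}

Let $N$ be a bordered manifold which can be glued to $M$ along $F$, and
let $\omega$ be a cycle in the interior of $N$. Specialize the twisted
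pairing theorem \cite[Chapter~9]{LOT} by sending $h\in H_2(N,\partial N)$
to $T^{\omega\cdot h}$ and every class in $H_2(M,\partial M)$ to $1$.
This gives a module $\underline{\widehat{CFA}}(N,\omega)$, independent
of $M$, with
\begin{equation}\label{Eq:Pair}
\tHFa(N\cup M,\omega)\cong
H_*\big(\underline{\widehat{CFA}}(N,\omega)\boxtimes\CFD(M)\big).
\end{equation}
Thus, for fixed $(N,\omega)$, the dimension of the left side depends
only on the ungraded homotopy type of $\CFD(M)$. We also use that
$\CFD(-M)$ is dual to $\CFD(M)$, and so is determined by it
\cite{LOTMor}.

\section{A vanishing test for a curve}

\begin{construction}\label{Con:P}
Let $c\subset F$ be a simple closed curve, and let $G$ be a compact
surface of genus one with one boundary component. Remove a tubular
neighborhood of $c\times\{\frac12\}$ from $F\times[0,1]$, and glue in
$G\times S^1$. The gluing identifies $\partial G\times\{\mathrm{pt}\}$
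with a meridian, and identifies the fibre $\{\mathrm{pt}\}\times S^1$
with the longitude lying in $F\times\{\frac12\}$. Call the result $P_c$.

Choose simple closed curves $\omega,\omega'\subset G$ which meet
transversely in one point. We regard $\omega$ as the curve
$\omega\times\{\mathrm{pt}\}$ in $P_c$. For manifolds $M,M'$ with
boundary $F$, put
$$Y_c(M,M')=M\cup_F P_c\cup_F(-M').$$
\end{construction}

\begin{prop}\label{Prop:Test}
The curve $c$ bounds a disk in $M$ if and only if
$$\tHFa(Y_c(M,M),\omega)=0.$$
\end{prop}

\begin{proof}
Write $Y=Y_c(M,M)$. Suppose that $c$ bounds a disk in $M$. Extend the
disk by the annulus $c\times[0,\frac12]$ until it reaches
$\partial G\times S^1$. The framing of $c\times\{\frac12\}$ given by
this annulus agrees with the one given by $F\times\{\frac12\}$. So we
obtain a disk $E$ outside $G\times S^1$ whose boundary is a fibre.

Let $\delta\subset G$ be a properly embedded arc meeting $\omega$ once.
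Cap off the annulus $\delta\times S^1$ with two disjoint parallel copies
of $E$. The result is a sphere meeting $\omega$ once, so the Floer
homology vanishes by Theorem~\ref{Thm:Sphere}.

Conversely, suppose that the Floer homology vanishes. By
Theorem~\ref{Thm:Sphere}, there is a sphere $S\subset Y$ with
$\omega\cdot S\ne0$. Make $S$ transverse to the torus
$R=\omega\times S^1$. The number $\omega\cdot S$ equals, up to sign, the
intersection number in $R$ of $\omega$ with $S\cap R$. Hence some
component $\gamma$ of $S\cap R$ is essential in $R$. Write
$$[\gamma]=x[\omega]+y[S^1]\in H_1(R),\qquad \gcd(x,y)=1.$$
Since $\gamma$ lies on a sphere, it is null-homotopic in $Y$. Its
intersection number with the closed torus $\omega'\times S^1$ is
$\pm x$, so $x=0$. Therefore the fibre of $G\times S^1$ is
null-homotopic in $Y$.

There is a map $G\to D^2$ which is a homeomorphism on the boundary. It
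induces a map from $Y$ to the double $M\cup(F\times[0,1])\cup(-M)$,
sending the fibre to a curve homotopic to $c\times\{\frac12\}$. Compose
this with the folding map from the double onto $M$. We see that $c$ is
null-homotopic in $M$. By Dehn's lemma, $c$ bounds an embedded disk in
$M$.
\end{proof}

\section{Surgery on parallel knots}

Throughout this section, $X$ is a compact, connected, oriented
$3$--manifold with torus boundary and $b_1(X)=1$. Let
$\lambda\in H_1(\partial X)$ be the rational longitude, and let $m$ be
its order in $H_1(X)$. Fix a slope $\alpha$ meeting $\lambda$ once and
an integer $n\ge1$. The Dehn fillings
$$Y_i=X(\alpha+i\lambda),\qquad 0\le i\le n,$$
are rational homology spheres. We orient $\lambda$ so that $Y_i$ is
obtained from $Y_{i-1}$ by $+1$--surgery on a copy of $\lambda$, framed
by the boundary torus. Our goal is the following statement.

\begin{prop}\label{Prop:Fill}
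Suppose that there is an orientation-preserving homeomorphism
$Y_0\cong Y_n$. Then either $X(\lambda)$ contains a non-separating
sphere, or $n\le\rho(Y_0)$.
\end{prop}

\subsection{The exact triangles do not cancel}

Choose a torus inside the filling solid torus of $Y_0$, parallel to its
boundary. Let $L_1,\dots,L_n$ be parallel copies of $\lambda$ on this
torus, framed by it. Let $\mu_j$ be a small meridian of $L_j$, with all
the meridians oriented coherently, and put
$$\omega=\mu_1+2\mu_2+\dots+n\mu_n.$$
For $v\in\{\infty,0,1\}^n$, let $Y(v)$ be the result of $v_j$--surgery
on each $L_j$, and let $H(v)=\tHF(Y(v),\omega)$. There are three cases.

(1) If $v$ has no zeros and $j$ ones, then $Y(v)=Y_j$.

(2) Suppose that $v_i$ is the only zero. Surgery on $L_i$ compresses the
torus to a sphere. This sphere bounds a ball on the inner side, because
$\lambda$ meets $\alpha$ once. The other $L_j$ become a $0$--framed
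unlink, so surgery on them changes nothing. Hence $Y(v)=X(\lambda)$. A
generator of $H_2(X(\lambda))$ is obtained from a surface in $X$ bounded
by $m\lambda$ by attaching $m$ annuli running to $L_i$ and capping off.
The annuli can be chosen to miss $\mu_j$ for $j\ne i$. So $\omega$ pairs
with this generator to $\pm mi\ne0$.

(3) Suppose that $v_i=v_j=0$ with $i\ne j$. Take an annulus between
$L_i$ and $L_j$ on the torus, and push its interior off the torus so
that it misses the other knots and their meridians. It caps off to a
sphere $S$ with $\omega\cdot S=\pm(i-j)\ne0$. By
Theorem~\ref{Thm:Sphere}, $H(v)=0$.

Put
$$H_i=H(1^i,\infty^{n-i}),\qquad Z_i=H(1^{i-1},0,\infty^{n-i}).$$
The triangle (\ref{Eq:Triangle}) for $L_i$ reads
\begin{equation}\label{Eq:Step}
\cdots\to H_{i-1}\stackrel{a_i}{\to}Z_i\stackrel{b_i}{\to}H_i
\stackrel{f_i}{\to}H_{i-1}\to\cdots.
\end{equation}

\begin{lem}\label{Lem:NoCancel}
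For $1\le i<n$, let $g_i=f_{i+1}\circ\dots\circ f_n\co H_n\to H_i$.
There are short exact sequences
\begin{gather*}
0\to\ker g_i\to\ker(f_i\circ g_i)\to\ker f_i\to0,\\
0\to\coker g_i\to\coker(f_i\circ g_i)\to\coker f_i\to0.
\end{gather*}
\end{lem}

\begin{proof}
Let $Z_i'=H(1^{i-1},0,1^{n-i})$. Changing the last $n-i$ coordinates
from $1$ to $\infty$, one at a time, gives a map $g'\co Z_i'\to Z_i$. At
each step the third term of the exact triangle has two zero coordinates,
so it vanishes by (3). Hence $g'$ is an isomorphism.

Let $b_i'\co Z_i'\to H_n$ be the map which changes the $i$th coordinate
from $0$ to $1$. Since maps for different knots commute,
$b_i\circ g'$ and $g_i\circ b_i'$ agree up to a power of $T$. Therefore
$$\ker f_i=\im b_i=\im(b_i\circ g')\subset\im g_i.$$
Thus the connecting map $\ker f_i\to\coker g_i$ is zero in the six-term
exact sequence of kernels and cokernels of the composition
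$f_i\circ g_i$. That sequence breaks into the two stated pieces.
\end{proof}

\subsection{Correction terms}

Let $W_i$ be the $2$--handle cobordism from $Y_i$ to $Y_{i-1}$ which
induces $f_i$. It is the union of $X\times I$ and a $4$--ball, glued
along $\partial X\times I$. By excision,
$$H_2(W_i)\cong H_2(X,\partial X)\cong\mathbb Z,\qquad
H^2(W_i)\cong H^2(X,\partial X)\cong H_1(X).$$
Restriction to $Y_j$, for $j=i-1,i$, is the quotient by the class
$\alpha+j\lambda$.

Let $S$ generate $H_2(W_i)$. In the boundary of the $4$--ball, $\lambda$
is a curve on a Heegaard torus meeting each meridian once. As $S$ is
made from a surface bounded by $m\lambda$, we have $S\cdot S=-m^2$. The
sign depends only on the slopes, and is the same as when $X$ is a solid
torus.

Evaluation on $S$ is a surjection $\phi\co H_1(X)\to\mathbb Z$ with
finite kernel, and $\phi(\alpha+j\lambda)=\pm m$. For
$\mathfrak t\in\spinc(W_i)$, put
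$k(\mathfrak t)=\langle c_1(\mathfrak t),S\rangle$. Then
$$k(\mathfrak t)\equiv m\pmod2,\qquad
k(\mathfrak t+h)=k(\mathfrak t)+2\phi(h),\qquad
c_1(\mathfrak t)^2=-\frac{k(\mathfrak t)^2}{m^2}.$$

\begin{lem}\label{Lem:Order}
If $Y_0\cong Y_n$ as oriented manifolds, then $m=1$, and
$$d(Y_i,\mathfrak t|_{Y_i})=d(Y_{i-1},\mathfrak t|_{Y_{i-1}})$$
for every $i$ and every $\mathfrak t\in\spinc(W_i)$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of $\mathfrak t\in\spinc(W_i)$ with
$-m<k(\mathfrak t)\le m$. Adding $\alpha+j\lambda$ changes $k$ by
$\pm2m$. Hence restriction maps $\mathcal S$ bijectively onto both
$\spinc(Y_i)$ and $\spinc(Y_{i-1})$. For $\mathfrak t\in\mathcal S$,
Theorem~\ref{Thm:d} gives
\begin{equation}\label{Eq:dIneq}
d(Y_{i-1},\mathfrak t|_{Y_{i-1}})-d(Y_i,\mathfrak t|_{Y_i})
\ge\frac14\left(1-\frac{k(\mathfrak t)^2}{m^2}\right)\ge0.
\end{equation}
Sum (\ref{Eq:dIneq}) over $\mathcal S$ and over $1\le i\le n$. The left
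side becomes the sum of the correction terms of $Y_0$ minus that of
$Y_n$, which is zero. So all the inequalities in (\ref{Eq:dIneq}) are
equalities.

If $m\ge2$, some $\mathfrak t\in\mathcal S$ has $k(\mathfrak t)=m-2$, and
for it the last inequality is strict. Hence $m=1$. Then $\lambda=0$ in
$H_1(X)$, so two Spin$^c$ structures on $W_i$ agree on $Y_i$ if and only
if they agree on $Y_{i-1}$. The equality of correction terms therefore
extends from $\mathcal S$ to all of $\spinc(W_i)$.
\end{proof}

For the rest of this section, assume that $Y_0\cong Y_n$ as oriented
manifolds. Since $m=1$, restriction identifies $\spinc(Y_i)$ with
$\spinc(X)$. All the cobordisms above contain $X\times I$. So the groups
and maps in (\ref{Eq:Step}) and in Lemma~\ref{Lem:NoCancel} split
according to the restriction $\mathfrak s\in\spinc(X)$.

\begin{lem}\label{Lem:Tower}
For each $\mathfrak s$, the map $f_i$ restricts to an isomorphism from
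the tower of $(Y_i,\mathfrak s)$ to the tower of
$(Y_{i-1},\mathfrak s)$, both tensored with $\mathcal L$.
\end{lem}

\begin{proof}
For each odd $k$, there is exactly one $\mathfrak t_k\in\spinc(W_i)$
extending $\mathfrak s$ with $k(\mathfrak t_k)=k$. By
Lemma~\ref{Lem:Order}, the two towers begin in the same grading, and we
identify them accordingly. By Theorem~\ref{Thm:d},
$F^+_{W_i,\mathfrak t_k}$ acts on the tower as $U^{(k^2-1)/8}$.

The structures $\mathfrak t_1$ and $\mathfrak t_{-1}$ differ by
$\pm\mathrm{PD}[S]$. The class $S$ is a capped-off Seifert surface of
$L_i$, so $(\omega\times I)\cdot S=\pm i$, as in (2). By (\ref{Eq:Sum}),
$f_i$ acts on the tower as a power series in $U$ with constant term
$T^e(1+T^{i})$ for some $e$. This constant is a unit of $\mathcal L$,
and $U$ is locally nilpotent. So $f_i$ is an isomorphism on the tower.
\end{proof}

\subsection{Proof of the filling bound}

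\begin{proof}[Proof of Proposition~\ref{Prop:Fill}]
Suppose that $X(\lambda)$ contains no non-separating sphere. By (2) and
Theorem~\ref{Thm:Sphere}, $Z_1\ne0$. Choose $\mathfrak s\in\spinc(X)$
and a parity $\epsilon\in\mathbb Z/2$ such that the corresponding
summand $Z_1^{\epsilon}(\mathfrak s)$ is nonzero, and let $z$ be its
dimension. Each $Z_i$ is the Floer homology of $X(\lambda)$, twisted by
a cycle which pairs nontrivially with $H_2(X(\lambda))$. Hence
$Z_i^\epsilon(\mathfrak s)$ has dimension $z$ for every $i$.

From now on we restrict all maps to the $\mathfrak s$--summands, and
use superscripts for parity. In (\ref{Eq:Step}), $a_i$ reverses parity
while $b_i$ and $f_i$ preserve it. Thus
$$z=\dim(\ker f_i)^{\epsilon}+\dim(\coker f_i)^{\epsilon+1}.$$
Let $g=f_1\circ\dots\circ f_n$. The sequences in
Lemma~\ref{Lem:NoCancel} preserve parity, so summing over $i$ gives
$$nz=\dim(\ker g)^{\epsilon}+\dim(\coker g)^{\epsilon+1}.$$
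By Lemma~\ref{Lem:Tower}, $g$ is an isomorphism on towers. Its kernel
and cokernel are therefore those of the induced map
$$HF_{\rm red}(Y_n,\mathfrak s)\otimes\mathcal L\to
HF_{\rm red}(Y_0,\mathfrak s)\otimes\mathcal L.$$
It follows that
$$n\le nz\le\dim HF^{\epsilon}_{\rm red}(Y_n,\mathfrak s)
+\dim HF^{\epsilon+1}_{\rm red}(Y_0,\mathfrak s).$$
Since $Y_n\cong Y_0$ as oriented manifolds, the right side is at most
$\rho(Y_0)$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{Thm:Disk}]
Fix a simple closed curve $c\subset F$. The curve $\omega$ of
Construction~\ref{Con:P} lies in the interior of $P_c$. Applying
(\ref{Eq:Pair}) with $N=P_c\cup(-M)$ gives
$$\tHFa(Y_c(M,M),\omega)\cong\tHFa(Y_c(M',M),\omega).$$
By duality, $\CFD(-M)\simeq\CFD(-M')$. Applying (\ref{Eq:Pair}) with
$N=M'\cup P_c$ then gives
$$\tHFa(Y_c(M',M),\omega)\cong\tHFa(Y_c(M',M'),\omega).$$
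By Proposition~\ref{Prop:Test}, $c$ bounds a disk in $M$ if and only if
it bounds a disk in $M'$.

By the loop theorem, the kernel of $\pi_1(F)\to\pi_1(M)$ is normally
generated by the simple closed curves which bound disks in $M$, and
likewise for $M'$. So the two kernels are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cosmetic}]
Let $D$ be the crossing disk, and let $K_r$ be the knot produced by the
change. Choose an arc in $D$ joining the two points of $K\cap D$. The
oriented resolution of $K$ along this arc is a two-component link $J$.
The knot $K$ is obtained from $J$ by attaching a band whose linking
circle is $\partial D$, and $K_r$ is obtained by adding $|r|$ full
twists to this band.

Remove a small ball around the arc, and let $X$ be the double cover of
the rest of $S^3$ branched over $K$. By the Montesinos trick
\cite{Mon} (compare \cite{LM}), there are slopes $\alpha,\gamma$ on
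$\partial X$ meeting once, such that
$$X(\alpha)=\Sigma(K),\qquad X(\gamma)=\Sigma(J),\qquad
X(\alpha+2|r|\gamma)=\Sigma(K_r)$$
for a suitable orientation of $\gamma$. Since $X(\alpha)$ is a rational
homology sphere, $b_1(X)=1$.

The order of the first homology of a filling is the absolute value of a
linear function of the slope. Hence
$$\det K_r=\big|\det K\pm2r\det J\big|.$$
As $\det K_r=\det K$, either $\det J=0$ or $\det K=|r|\det J$. The second
case is impossible, since a knot has odd determinant and a two-component
link has even determinant. Thus $\det J=0$, and $\gamma$ is the rational
longitude of $X$.

The oriented manifolds $\Sigma(K)$ and $\Sigma(K_r)$ are homeomorphic.
After exchanging them if necessary to match the orientation convention
of Section~4, we can apply Proposition~\ref{Prop:Fill} with $n=2|r|$.
Suppose that $2|r|>\rho(\Sigma(K))$. Then $\Sigma(J)$ contains a
non-separating sphere.

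The branched double cover of a non-split link is a connected sum of
irreducible manifolds \cite[Proposition~5.1]{HN}, so it has no such
sphere. Hence $J$ is split. Wang's theorem \cite[Theorem~1.1]{Wang}
states that adding different numbers of full twists to a nontrivial band
of a split two-component link produces distinct knots. Since $K_r$ is
isotopic to $K$, the band is trivial, meaning that a splitting sphere
meets it in a single arc. Its linking circle $\partial D$ therefore
bounds a disk in $S^3-K$. So the change is nugatory, contrary to our
hypothesis.
\end{proof}

\end{document}
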